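\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Df}{Definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}

\newcommand{\ol}{\overline}
\newcommand{\Mb}{{\ol{M}}}
\newcommand{\Nb}{{\ol{N}}}
\newcommand{\Lb}{{\ol{L}}}
\newcommand{\Ub}{{\ol{U}}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\MCor}{\mathbf{\underline{M}Cor}}
\newcommand{\MPST}{\mathbf{\underline{M}PST}}
\newcommand{\MNST}{\mathbf{\underline{M}NST}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\newcommand{\Sig}{\underline{\Sigma}^{\mathrm{fin}}}
\newcommand{\aNis}{\underline{a}_{\Nis}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
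\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\colim}{\varinjlim}

\title{Modulus sheaves with transfers as a Gabriel quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{modulus pair; presheaf with transfers; quotient category}
\subjclass[2020]{19E15, 14F42}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kahn, Miyazaki, Saito and Yamazaki on
the sheafification and the extension groups of modulus sheaves with transfers.
It takes place on a single category of modulus pairs, and uses neither
cd-structures nor the flattening theorem of Raynaud and Gruson.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note gives a short proof of the main theorem of \cite{KMSY}, on which the
theory of motives with modulus rests. That theorem is modelled on a result of
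Voevodsky \cite[\S3.1]{Voe} about the category $\Cor$ of finite correspondences
between smooth schemes over a field $k$: Nisnevich sheaves with transfers form a
Grothendieck category, in which the extension groups from a representable sheaf
are Nisnevich cohomology groups. In the presence of a modulus, one must also pass
to the limit over all modifications of the boundary.

A \emph{modulus pair} $M=(\Mb,M^\infty)$ is a separated $k$-scheme of finite type
together with an effective Cartier divisor whose complement $M^\circ$ is smooth.
Modulus pairs are the objects of an additive category $\MCor$. The group
$\MCor(L,M)\subset\Cor(L^\circ,M^\circ)$ is generated by those elementary
correspondences $Z$ for which the closure $\ol Z\subset\Lb\times\Mb$ is proper
over $\Lb$, and the inequality $L^\infty\ge M^\infty$ holds after pull-back to the
normalization of $\ol Z$. Let $\MPST$ be the Grothendieck category of additive
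functors $\MCor^{\mathrm{op}}\to\mathbf{Ab}$, and put $\Ztr(M)=\MCor(-,M)$.

A morphism of schemes $f:\Nb\to\Mb$ with $N^\infty=f^*M^\infty$ defines, by its
graph, a morphism $N\to M$ of $\MCor$. We call the latter \emph{\'etale} if $f$ is
\'etale, a \emph{cover} if $f$ is a Nisnevich cover, and a \emph{modification} if
$f$ is proper and induces an isomorphism $N^\circ\to M^\circ$. The modifications of
$M$ form the category denoted by $\Sig\downarrow M$ in \cite{KMSY}. Evaluating
$F\in\MPST$ on the pairs \'etale over $M$ gives a presheaf $F_M$ on the small site
$\Mb_\Nis$, with associated sheaf $(F_M)_\Nis$.

\begin{Df}
An object $F$ of $\MPST$ is a \emph{sheaf} if $F_M$ is a sheaf for every $M$. The
full subcategory of sheaves is denoted by $\MNST$.
\end{Df}

\begin{theorem}[{Kahn--Miyazaki--Saito--Yamazaki \cite[Theorem 2]{KMSY}}]
\label{main}
Let $k$ be any field.
\begin{enumerate}
\item The category $\MNST$ is Grothendieck abelian. Its inclusion in $\MPST$ admits
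an exact left adjoint $\aNis$, and for all $F\in\MPST$ and $M\in\MCor$,
\[(\aNis F)(M)\simeq\colim_{N\in\Sig\downarrow M}(F_N)_\Nis(\Nb).\]
\item Each $\Ztr(M)$ is a sheaf. For $F\in\MNST$ and $i\ge0$ one has, canonically,
\[\Ext^i_{\MNST}(\Ztr(M),F)\simeq\colim_{N\in\Sig\downarrow M}H^i_\Nis(\Nb,F_N).\]
\end{enumerate}
\end{theorem}

(See Proposition \ref{p.rep} and Theorems \ref{t.sheaf} and \ref{t.ext}.)

\begin{Rk}
We obtain (2) for all presheaves $F$, with $\aNis F$ on the left and $(F_N)_\Nis$ on
the right.
\end{Rk}

The proof in \cite{KMSY} develops sheaf theory on four categories of modulus pairs.
It compares them through calculus of fractions and cd-structures, and it constructs
the transfers on a sheafification by hand. Its geometric input consists of two
consequences of the flattening theorem \cite[5.7.10, 5.7.11]{RG}. Kelly and Miyazaki
\cite{KM} have extended the theory to general bases, using Riemann--Zariski spaces
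and a description of the points of the modulus sites. They also treat the colimit
formula without transfers, for the Zariski and \'etale topologies, by means of
hypercoverings \cite[Appendix B]{KM2}. A logarithmic counterpart of the theory is
built in \cite{BPO}.

We simplify the proof in two ways. First, flatness is never needed: quasi-finiteness
of a strict transform is enough, and we obtain it from Zariski's main theorem and
Cramer's rule (\S\ref{s1}). Second, we introduce no site of modulus pairs and
construct no transfers. We regard the colimit in (2) as a cohomological functor $h^*$
on \emph{presheaves}, and show that $h^0F=0$ implies $h^*F=0$ (\S\ref{s2}). Thus
$h^*$ factors through the quotient of $\MPST$ by such presheaves. In degree $0$ this
identifies the quotient with $\MNST$ and gives (1); in higher degrees it gives (2)
(\S\ref{s3}).

No result of \cite{KMSY} is used. The classical theorems that we quote are stated in
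the appendix. There we also recall why $\MCor$ is a category, which the statement of
Theorem \ref{main} presupposes.

\subsection*{Acknowledgements}
Several ingredients are borrowed. The statement of Proposition \ref{p.qf} is
essentially a case of \cite[5.7.10]{RG}, and blowing up an ideal of minors is the
device used for finite modules in \cite[\S5.4]{RG}. Corollary \ref{c.geom}
corresponds to \cite[\S1.6]{KMSY}, and its second part goes back to Suslin and
Voevodsky \cite[Proposition 5.9]{SV}. Lemma \ref{l.cartan} is Cartan's acyclicity
criterion, carried out in the colimit; compare \cite[Lemma 4.4.3]{KMSY}. The homotopy
in Proposition \ref{p.cech} is Voevodsky's \cite[Proposition 3.1.3]{Voe}, which was
adapted to modulus pairs in \cite[\S3.4]{KMSY}. Viewing sheaves as presheaves modulo
locally zero ones is classical \cite[Chapitre III]{Gab}; for complexes with
transfers, see \cite[\S4]{BV}.

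\subsection*{Notation and conventions}
Apart from generic fibres and henselizations, schemes are separated and of finite
type over $k$. This includes the objects of the small Nisnevich sites. All our
presheaves take finite disjoint unions to products, so we may replace covering
families by single morphisms. For a cover $U\to M$, we let $U^n$ be the pair \'etale
over $M$ given by the $n$-th fibre power $\Ub{}^n$ of $\Ub$ over $\Mb$. In particular
$U^0=M$.

\section{Modulus pairs and their modifications}\label{s1}

\subsection{Correspondences as zero-cycles}\label{s.cyc}
Let $L$ and $M$ be modulus pairs. The open subscheme $L^\circ$ is schematically dense
in $\Lb$, so $\Lb$ is reduced. Let $\eta_L$ be the scheme of its generic points.
Taking generic fibres embeds $\Cor(L^\circ,M^\circ)$ into the group of zero-cycles
$Z_0(\eta_L\times M^\circ)$. Composition with the graph of a morphism
$M^\circ\to M'^\circ$ becomes push-forward, and composition with the graph of an
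\'etale morphism $L'^\circ\to L^\circ$ becomes flat pull-back.

For a zero-cycle $c$, let $|c|\subset\Lb\times\Mb$ be the reduced closure of its
support. Then $c$ lies in $\MCor(L,M)$ if and only if
\begin{itemize}
\item[(C1)] the projection $|c|\to\Lb$ is proper, and is finite over $L^\circ$;
\item[(C2)] $L^\infty\ge M^\infty$ on the normalization of $|c|$.
\end{itemize}
Indeed, an elementary correspondence is closed in $L^\circ\times\Mb$, being finite
over $L^\circ$. Conversely, (C2) forces the part of $|c|$ above $L^\circ$ to lie in
$L^\circ\times M^\circ$.

\subsection{Strict transforms}
A modification $N\to M$ is invertible in $\MCor$, because its transposed graph has
closure $\Nb$ and so satisfies (C1) and (C2). The category $\Sig\downarrow M$ is an
essentially small cofiltered preorder: two objects $N_1,N_2$ are dominated by the
reduced closure of $M^\circ$ in $\Nb_1\times_\Mb\Nb_2$. Normalization is a
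modification, so the objects with $\Nb$ normal are cofinal.

Let $Y\to\Mb$ be a morphism and $Y^\circ$ the preimage of $M^\circ$. For a
modification $N\to M$, the \emph{strict transform} $Y(N)$ is the schematic closure of
$Y^\circ$ in $Y\times_\Mb\Nb$.

\begin{prop}\label{p.qf}
If $Y^\circ\to M^\circ$ is quasi-finite, there is a modification $N\to M$, with $\Nb$
normal, such that $Y(N)\to\Nb$ is quasi-finite.
\end{prop}

\begin{proof}
If $N'$ dominates $N$, then $Y(N')$ is closed in $Y(N)\times_\Nb\Nb{}'$, so
quasi-finiteness passes from $N$ to $N'$. We may therefore ignore normality, and
treat the members of a finite open covering of $Y$ separately. So let $Y=\Spec B$ lie
over an open subset $\Spec A$ of $\Mb$ on which $M^\infty$ has an equation $t$.

\smallskip
\emph{Step 1. There is $r\ge1$ such that every finite subset of $B_t$ lies in an
$A_t$-submodule generated by $r$ elements.}

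By Zariski's main theorem (Theorem \ref{a.zmt}), $\Spec B_t$ is an open subscheme
$D(f_1)\cup\dots\cup D(f_l)$ of $\Spec C$, for some finite $A_t$-algebra $C$. Let
$S\subset B_t$ be finite. Since $C_{f_i}=(B_t)_{f_i}$, there is $m$ such that all the
sets $f_i^mS$ lie in the image of $C$. Write $1=\sum f_i^mg_i$ in $B_t$. Then
$S\subset Cg_1+\dots+Cg_l$. So it suffices that $r$ be at least $l$ times the number
of generators of the $A_t$-module $C$.

\smallskip
\emph{Step 2. The blow-up.}

Choose finitely many generators of the $A$-algebra $B$, and let $s_1,\dots,s_q$ list
the powers $1,b,\dots,b^r$ of all these generators $b$. By Step 1, after clearing
denominators, there are $e_1,\dots,e_r\in B$ and $n\ge0$ such that each $t^ns_j$ lies
in $\sum Ae_i$. Thus the row vector $v=(e_1,\dots,e_r,s_1,\dots,s_q)$ satisfies
\begin{equation}\label{eq.matrix}
t^nv=(e_1,\dots,e_r)\,P
\end{equation}
for an $r\times(r+q)$ matrix $P=(t^nI_r\mid *)$ over $A$. The ideal $J$ of
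$r\times r$ minors of $P$ contains $t^{nr}$. Hence blowing up $\Mb$ along the
schematic closure of $\Spec A/J$ gives a modification $N\to M$.

Above $\Spec A$, the scheme $\Nb$ is covered by charts $\Spec A'$ such that $JA'$ is
generated by one of the minors, say $\delta$, which is a non-zero-divisor in $A'$. By
Cramer's rule, every column of $P$ is an $A'$-linear combination of the $r$ columns
defining $\delta$. Above this chart, $Y(N)$ is the spectrum of the quotient $B'$ of
$B\otimes_AA'$ by its $t$-power torsion. We may cancel $t^n$ in $B'$, so
\eqref{eq.matrix} shows that all entries of $v$ are $A'$-linear combinations, in
$B'$, of $r$ of them.

It follows that, for every prime $\mathfrak p$ of $A'$ and every generator $b$, the
$r+1$ elements $1,b,\dots,b^r$ of $B'\otimes_{A'}\kappa(\mathfrak p)$ are linearly
dependent over $\kappa(\mathfrak p)$. This algebra is thus generated by finitely many
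algebraic elements, and so it is finite.
\end{proof}

If $U\to M$ is \'etale and $N\to M$ is a modification, then $\Ub\times_\Mb\Nb$
defines a modification $U_N$ of $U$ which is \'etale over $N$.

\begin{cor}\label{c.geom}\leavevmode
\begin{enumerate}
\item Let $c\in\MCor(L,M)$. After replacing $L$ by a modification, $|c|$ is finite
over $\Lb$.
\item Let $U\to M$ be \'etale. The modifications $U_N$, for $N\in\Sig\downarrow M$,
are cofinal in $\Sig\downarrow U$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply the proposition to $|c|\to\Lb$. The strict transform is proper and
quasi-finite, hence finite.

(2) Given a modification $U'\to U$, apply the proposition to $Y=\Ub{}'\to\Mb$. The
morphism $Y(N)\to\Ub\times_\Mb\Nb$ is proper and quasi-finite, hence finite. It is an
isomorphism over $U^\circ$, which is schematically dense on both sides. Its target is
\'etale over $\Nb$, hence normal. So it is an isomorphism, and its inverse followed by
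$Y(N)\to\Ub{}'$ shows that $U_N$ dominates $U'$.
\end{proof}

\section{Presheaves on $\MCor$}\label{s2}

\subsection{The functors $h^i$}\label{s.h}
For $F\in\MPST$ and a modulus pair $M$, put
\[h^iF(M)=\colim_{N\in\Sig\downarrow M}H^i_\Nis(\Nb,(F_N)_\Nis).\]
The transition map along $\pi:N'\to N$ is induced by $F_N\to\pi_*F_{N'}$. We record
three formal properties.
\begin{itemize}
\item[(a)] The group $h^iF(M)$ is unchanged if $M$ is replaced by a modification. It
is contravariant for \'etale morphisms $U\to M$, via $N\mapsto U_N$.
\item[(b)] The functors $F\mapsto h^iF(M)$ form a $\delta$-functor on $\MPST$, since
$F\mapsto(F_N)_\Nis$ and filtered colimits are exact.
\item[(c)] There is a map $\theta:F(M)\to h^0F(M)$, natural in $F$ and compatible with
(a). It is bijective if $F$ is a sheaf, since modifications are invertible in $\MCor$.
\end{itemize}
We shall not need any functoriality of $h^iF$ with respect to correspondences.

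\begin{lemma}\label{l.cartan}
Let $F\in\MPST$.
\begin{enumerate}
\item For every cover $U\to M$, the map $h^0F(M)\to h^0F(U)$ is injective.
\item Suppose that $H^p(h^0F(U^{\bullet+1}))=0$ for all $p>0$ and all covers $U\to M$
of all modulus pairs. Then $h^iF=0$ for all $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the colimit over $N$ of the \v Cech spectral sequences of the covers $U_N\to N$
(Theorem \ref{a.cech}). By Corollary \ref{c.geom} (2), applied to each
$U^{p+1}\to M$, the result is a first quadrant spectral sequence
\[E_2^{p,q}=H^p\bigl(h^qF(U^{\bullet+1})\bigr)\Longrightarrow h^{p+q}F(M).\]
In total degree $0$ it gives (1).

We prove (2) by induction on $i>0$, for all $M$ at once. Let $x\in h^iF(M)$. By (a) we
may assume that $x$ comes from $H^i_\Nis(\Mb,(F_M)_\Nis)$. Then $x$ vanishes on some
cover $U\to M$. For this cover, $E_2^{i,0}=0$ by hypothesis, and $E_2^{p,i-p}=0$ for
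$0<p<i$ by induction. So $h^iF(M)\to E_2^{0,i}\subset h^iF(U)$ is injective, and
$x=0$.
\end{proof}

\subsection{Negligible presheaves}

\begin{defn}
A presheaf $F\in\MPST$ is \emph{negligible} if $\theta:F(M)\to h^0F(M)$ is zero for
all $M$. In other words, each element of $F(M)$ vanishes on some cover of some
modification of $M$.
\end{defn}

\begin{prop}\label{p.negl}\leavevmode
\begin{enumerate}
\item A presheaf $F$ is negligible if and only if $h^iF=0$ for all $i\ge0$.
\item Negligible presheaves form a Serre subcategory $\mathcal N$ of $\MPST$, stable
under direct sums.
\item A morphism with negligible kernel and cokernel induces isomorphisms on all
$h^i$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be negligible and $x\in h^0F(M)$. We may assume that $x$ comes from
$(F_M)_\Nis(\Mb)$. Its restriction to some cover $U$ then lies in $\theta(F(U))=0$, so
$x=0$ by Lemma \ref{l.cartan} (1). Thus $h^0F=0$, and Lemma \ref{l.cartan} (2) gives
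$h^iF=0$ for $i>0$. The converse is trivial.

Stability under subobjects, quotients and direct sums is clear from the definition.
Stability under extensions and assertion (3) follow from (1) and the long exact
sequences of (b).
\end{proof}

\subsection{The \v Cech complex of a cover}

\begin{prop}\label{p.cech}
For every cover $U\to M$, the homology presheaves of the complex
\begin{equation}\label{eq.cech}
\cdots\xrightarrow{d}\Ztr(U^2)\xrightarrow{d}\Ztr(U)\xrightarrow{d}\Ztr(M)\to0
\end{equation}
are negligible.
\end{prop}

\begin{proof}
Here $d=\sum_{i\ge1}(-1)^{i-1}\partial_{i*}$, where $\partial_i$ omits the $i$-th
factor. Let $n\ge0$, and let $c\in\MCor(L,U^n)$ satisfy $dc=0$. We must show that $c$
becomes a boundary on a cover of a modification of $L$.

By Corollary \ref{c.geom} (1) we may assume that $|c|$ is finite over $\Lb$. Its image
$T\subset\Lb\times\Mb$ is then closed and finite over $\Lb$. Apply Lemma \ref{a.hens}
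to the cover $T\times_\Mb\Ub\to T$. After replacing $L$ by a cover, and $c$ and $T$ by
their pull-backs, the projection $T\to\Mb$ lifts to a morphism $s:T\to\Ub$.

Put $T_m=T\times_\Mb\Ub{}^m$, a closed subscheme of $\Lb\times\Ub{}^m$. The groups
\[K_m=\{z\in\MCor(L,U^m)\mid |z|\subset T_m\}\qquad(m\ge0)\]
form a subcomplex containing $c$. Consider
\[\sigma:T_m\to T_{m+1},\qquad (x,u_1,\dots,u_m)\mapsto(x,s(x),u_1,\dots,u_m).\]
This is a section of the separated morphism $\partial_1$, hence a closed immersion.
For $z\in K_m$ it therefore identifies $|z|$ with $|\sigma_*z|$ as schemes over
$\Lb\times\Mb$. The divisors of $U^m$ and $U^{m+1}$ are both pulled back from $\Mb$,
so $\sigma_*z$ inherits (C1) and (C2). Thus $\sigma_*K_m\subset K_{m+1}$. The
identities $\partial_1\sigma=\id$ and $\partial_{i+1}\sigma=\sigma\partial_i$ give
$d\sigma_*+\sigma_*d=\id$, whence $c=d\sigma_*c$.
\end{proof}

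\section{Sheaves on $\MCor$}\label{s3}

\subsection{Representable sheaves}

\begin{prop}\label{p.rep}
For every modulus pair $M$, the presheaf $\Ztr(M)$ is a sheaf.
\end{prop}

\begin{proof}
Let $V\to L$ be a cover. The morphism $\eta_V\to\eta_L$ has a section, and
$\eta_{V^2}=\eta_V\times_{\eta_L}\eta_V$. Any presheaf satisfies descent along a
morphism with a section, so the sequence
\[0\to Z_0(\eta_L\times M^\circ)\to Z_0(\eta_V\times M^\circ)\to
Z_0(\eta_{V^2}\times M^\circ)\]
is exact. It remains to see that $c\in Z_0(\eta_L\times M^\circ)$ satisfies (C1) and
(C2) if its pull-back $c_V$ does. Reduced closure and normalization commute with
\'etale base change. Hence $|c_V|=|c|\times_\Lb\ol V$, and likewise for the
normalizations. We conclude because properness, finiteness and the effectivity of a
Cartier divisor can all be checked on an \'etale cover.
\end{proof}

\subsection{Sheafification}
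Apply Gabriel's theorem (Theorem \ref{a.gab}) to the subcategory $\mathcal N$ of
Proposition \ref{p.negl}. We get a strictly full subcategory
$\mathcal C\subset\MPST$ which is Grothendieck, and an exact left adjoint
$\aNis:\MPST\to\mathcal C$ to the inclusion. This functor kills negligible presheaves,
and the unit $F\to\aNis F$ has negligible kernel and cokernel. Propositions
\ref{p.cech} and \ref{p.negl} (3) now give the following.
\begin{itemize}
\item[(A)] The functor $\aNis$ takes \eqref{eq.cech} to an exact complex of
$\mathcal C$.
\item[(B)] The unit induces isomorphisms $h^iF\simeq h^i(\aNis F)$ for all
$F\in\MPST$ and $i\ge0$.
\end{itemize}

\begin{thm}\label{t.sheaf}
We have $\mathcal C=\MNST$, and $(\aNis F)(M)\simeq h^0F(M)$ for all $F\in\MPST$ and
all $M$.
\end{thm}

\begin{proof}
Let $G\in\mathcal C$. Applying $\Hom_{\mathcal C}(-,G)$ to the exact complex of (A), we
get an exact sequence $0\to G(M)\to G(U)\to G(U^2)$ for every cover $U\to M$. So $G$ is
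a sheaf.

For any $F\in\MPST$, we then have isomorphisms
\[h^0F(M)\xrightarrow{\ \sim\ }h^0(\aNis F)(M)\xleftarrow{\ \sim\ }(\aNis F)(M)\]
by (B) and \S\ref{s.h} (c). They identify the unit $F(M)\to(\aNis F)(M)$ with $\theta$.
If $F$ is a sheaf, the unit is therefore an isomorphism, and $F\in\mathcal C$.
\end{proof}

\subsection{Extension groups}

\begin{thm}\label{t.ext}
For $F\in\MPST$, $M\in\MCor$ and $i\ge0$, there is a canonical isomorphism
\[\Ext^i_{\MNST}(\Ztr(M),\aNis F)\simeq h^iF(M).\]
\end{thm}

\begin{proof}
By (B) it suffices to treat sheaves. Let $0\to F'\to F\to F''\to0$ be exact in $\MNST$,
and let $Q$ be the cokernel of the monomorphism $F'\to F$ in $\MPST$. Then
$F''=\aNis Q$, so $h^iQ\simeq h^iF''$ by (B). Hence the functors $F\mapsto h^iF(M)$
form a $\delta$-functor on $\MNST$ as well. Its term of degree $0$ is
$F(M)=\Hom(\Ztr(M),F)$.

Let $I$ be injective in $\MNST$. By (A), the complex
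$0\to I(M)\to I(U)\to I(U^2)\to\cdots$ is exact for every cover of every modulus pair.
Since $h^0I=I$, Lemma \ref{l.cartan} (2) gives $h^iI=0$ for $i>0$. By Theorem
\ref{a.delta}, our $\delta$-functor is the derived functor of $\Hom(\Ztr(M),-)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix

\section{Toolbox}

\subsection{Schemes}

\begin{thm}[{Zariski's main theorem \cite[8.12.6]{EGA}}]\label{a.zmt}
A separated quasi-finite morphism of noetherian schemes factors as an open immersion
followed by a finite morphism. In particular, it is finite if it is proper.
\end{thm}

\begin{lemma}\label{a.hens}
Let $T\to X$ be finite and let $W\to T$ be a Nisnevich cover. There is a Nisnevich
cover $V\to X$ such that $W\times_XV\to T\times_XV$ has a section.
\end{lemma}

\begin{proof}
For $x\in X$, the scheme $T\times_X\Spec\mathcal O^h_{X,x}$ is a finite disjoint union
of henselian local schemes, so the cover splits over it \cite[\S18.5]{EGA}. The section
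spreads out to an \'etale neighbourhood of $x$ with trivial residue extension
\cite[8.8.2]{EGA}. As $X$ is noetherian, finitely many of these neighbourhoods form a
Nisnevich cover.
\end{proof}

\subsection{Sheaves and abelian categories}

\begin{thm}[{\cite[expos\'e V, \S3]{SGA4}}]\label{a.cech}
Let $G$ be an abelian sheaf on $X_\Nis$. Every class in $H^i_\Nis(X,G)$ with $i>0$
vanishes on some cover. For each cover $V\to X$, with fibre powers $V^n$, there is a
spectral sequence
\[E_2^{p,q}=H^p\bigl(H^q_\Nis(V^{\bullet+1},G)\bigr)\Longrightarrow H^{p+q}_\Nis(X,G),\]
whose edge map to $E_2^{0,q}$ is restriction to $V$.
\end{thm}

This spectral sequence is functorial for the data of a morphism $\pi:X'\to X$ and a map
$G\to\pi_*G'$, the cover being pulled back to $X'$. Indeed $\pi^*$ is exact, so such a
map extends to injective resolutions, uniquely up to homotopy.

\begin{thm}[{\cite[Chapitre III, \S\S1--2 and Propositions 8, 9]{Gab}}]\label{a.gab}
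Let $\mathcal N$ be a Serre subcategory of a Grothendieck category $\mathcal A$, stable
under direct sums. Then $\mathcal A/\mathcal N$ is a Grothendieck category. The quotient
functor is exact, has kernel $\mathcal N$, and admits a fully faithful right adjoint.
\end{thm}

We identify $\mathcal A/\mathcal N$ with the essential image of this adjoint. The
quotient functor inverts the unit of the adjunction, so the kernel and cokernel of the
unit lie in $\mathcal N$.

\begin{thm}[{\cite[1.10.1, 2.2.1]{Toh}}]\label{a.delta}
A Grothendieck category has enough injectives. If $(T^i)_{i\ge0}$ is a cohomological
$\delta$-functor on it, and $T^i$ vanishes on injectives for $i>0$, then canonically
$T^i\simeq R^iT^0$.
\end{thm}

\subsection{Composition}
We check that (C1) and (C2) are stable under composition in $\Cor$, condensing the
argument of \cite[\S1.2]{KMSY}. Let $\alpha\in\MCor(M_1,M_2)$ and
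$\beta\in\MCor(M_2,M_3)$ be elementary. A component $\gamma$ of $\beta\alpha$ is the
image of a component of $\alpha\times_{M_2^\circ}\beta$. Let $W$ be the reduced closure
of the latter in $|\alpha|\times_{\Mb_2}|\beta|$. Then $W$ is proper over $\Mb_1$, so it
maps properly onto $|\gamma|$. This gives (C1).

Let $t_j$ be a local equation of $M_j^\infty$. Condition (C2) for $\alpha$ says that
$t_1/t_2$ locally satisfies a monic equation over $\mathcal O_{|\alpha|}$. Such an
equation pulls back to $W$, whose generic point lies over the interiors. So $t_1/t_2$
is regular on the normalization of $W$. The same holds for $t_2/t_3$, hence for
$t_1/t_3$. As the normalization of $W$ maps onto that of $|\gamma|$, the function
$t_1/t_3$ has no pole on the latter. This gives (C2).

\end{document}
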